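\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\dd}{\mathbbm{d}}
\newcommand{\mm}{\mathbbm{m}}
\newcommand{\I}[1]{\mathbbm{1}_{\{#1\}}}
\newcommand{\fix}{\mathfrak{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dGHP}{d_{\mathrm{GHP}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[All solutions of the fixed point equation for the Brownian CRT]{All solutions of the fixed point equation for the Brownian continuum random tree, and their domains of attraction}
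\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brownian continuum random tree is invariant under the operation which glues three randomly rescaled independent copies of a tree at uniform points. We find all the fixed points of this operation among random compact measured metric spaces: each is a multiple of the Brownian tree, decorated by a Poisson process of massless spaces with a homogeneous intensity. We also determine the exact domain of attraction of every fixed point in the Gromov--Hausdorff--Prokhorov topology.
\end{abstract}
\maketitle

\section*{Introduction}
\noindent Aldous' Brownian continuum random tree (BCRT) \cite{Aldous1,Aldous3} is the scaling limit of many families of discrete trees, and it inherits their recursive structure. Take three independent BCRTs, give them $\mathrm{Dir}(1/2,1/2,1/2)$ masses by Brownian scaling, and glue them together at uniformly chosen points. Aldous \cite{Aldous94} showed that the result is again a BCRT. Thus the law of the BCRT is a fixed point of an operator $\fix$ on laws of measured metric spaces.

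Albenque and Goldschmidt \cite{AG} proved that, up to scaling, $\fix$ has no other fixed point among continuum trees. They also proved that its iterates converge to the BCRT in the Gromov--Prokhorov sense when the mean distance between two uniform points has the right value. Both statements disregard the parts of a tree which carry little or no mass, and these parts do matter. It is observed in \cite{AG} that a second fixed point is obtained by grafting a Poisson process of massless segments onto the BCRT, and the question is raised there of when the iterates converge in the stronger Gromov--Hausdorff--Prokhorov (GHP) sense.

Broutin and Sulzbach \cite{BS}, working with a general class of such equations, proved uniqueness among compact spaces whose measure has full support, and GHP convergence under a moment assumption on the height. They also constructed further fixed points with massless parts, some of which are not trees. Rembart and Winkel \cite{RW} and Chee, Rembart and Winkel \cite{CRW} obtained uniqueness and attraction for related equations, again under moment assumptions on the height. These results leave two questions open. What are all the fixed points of $\fix$? Exactly which initial laws are attracted to each of them?

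In this note we answer both questions, with no assumption on the initial law. The fixed points are indexed by a constant $a\ge0$, which multiplies the metric of the BCRT, and by a homogeneous measure on pointed compact spaces, which is the intensity of the massless decorations. The iterates converge if and only if the tail of the initial law is regularly varying in a certain averaged sense. In particular, they converge to a multiple of the BCRT if and only if the diameter $H$ of the initial space satisfies
\[
\frac1{\sqrt t}\int_t^{t+\sqrt t}e^{2s}\,\PP(H>e^s)\,ds\longrightarrow0\qquad\text{as }t\to\infty .
\]
This condition is not equivalent to any moment condition, and it is strictly weaker than $\PP(H>x)=o(x^{-2})$.

Section 1 contains the definitions and the statements of our results. In Section 2 we identify the limit points of any tight orbit of $\fix$, and deduce the classification of the fixed points. In Section 3 we determine the domains of attraction. Section 4 discusses related work and gives examples.

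\section{Overview of definitions and results}

\subsection{Spaces and measures}
\noindent Let $\mathcal S$ be the set of compact metric spaces equipped with a Borel probability measure, up to measure-preserving isometry. It is Polish for the GHP distance \cite{ADH}. Let $\mathcal M$ be the set of probability laws on $\mathcal S$, with the topology of weak convergence. We will bound distances as follows. If $\phi:(X,d,\mu)\to(X',d',\mu')$ is a measurable surjection which changes distances by at most $\eta$, and $\phi_*\mu$ is within $\eta$ of $\mu'$ in total variation, then
\begin{equation}\label{eq:ghp}
\dGHP(X,X')\le3\eta .
\end{equation}

Let $\cK$ be the Polish space of isometry classes of pointed compact metric spaces, with the pointed Gromov--Hausdorff distance. We call the distinguished point the root. For $K\in\cK$, write $\|K\|$ for the \emph{diameter} of $K$, and $cK$ for $K$ with its metric multiplied by $c$. The one-point space is denoted by $o$.

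Let $\cN$ be the set of Borel measures $\nu$ on $\cK\setminus\{o\}$ such that $\nu(\|K\|>\epsilon)<\infty$ for all $\epsilon>0$. A \emph{test function} is a bounded continuous $f:\cK\to[0,\infty)$ which vanishes on $\{\|K\|\le\epsilon\}$ for some $\epsilon>0$. We write $\nu_n\to\nu$ if $\nu_n(f)\to\nu(f)$ for every test function. The usual theory of weak convergence carries over \cite{HL}. It is enough to check convergence on Lipschitz test functions, and it then extends to bounded $\nu$-a.e.\ continuous functions vanishing near $o$. A sequence is relatively compact if and only if, for each $\epsilon>0$, its restrictions to $\{\|K\|>\epsilon\}$ have bounded mass and are tight in $\cK$.

\subsection{The BCRT as a fixed point}
\noindent The BCRT $(\T,\dd,\mm)$ is the $\R$-tree encoded by twice a standard Brownian excursion, equipped with the image of Lebesgue measure. Write $\MM$ for its law. Its diameter has finite moments of all orders, and the distance between two independent $\mm$-distributed points is Rayleigh, with mean $\sqrt{\pi/2}$ \cite{Aldous3}.

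For $M\in\mathcal M$, let $(X_i,d_i,\mu_i)$, $1\le i\le3$, be independent with law $M$, and let $(\Delta_1,\Delta_2,\Delta_3)\sim\mathrm{Dir}(1/2,1/2,1/2)$ be independent of them. Choose a point of each $X_i$ independently according to $\mu_i$. Glue the spaces $(X_i,\sqrt{\Delta_i}\,d_i,\Delta_i\mu_i)$ together by identifying these three points. We define $\fix M$ to be the law of the resulting element of $\mathcal S$. By \cite[Theorem 2]{Aldous94}, $\fix\MM=\MM$.

\subsection{The decorated BCRT}
\noindent We call $\nu\in\cN$ \emph{homogeneous} if
\[
\int f(cK)\,\nu(dK)=c^2\,\nu(f)\qquad\text{for all $c>0$ and all test functions $f$.}
\]
Equivalently, $\nu$ is the image of $2r^{-3}dr\otimes\sigma(dK)$ under $(r,K)\mapsto rK$, where $\sigma$ is an arbitrary finite measure on $\{\|K\|=1\}$. In this case $\nu(\|K\|>r)=\nu(\|K\|>1)\,r^{-2}$.

\begin{defn}
Let $a\ge0$ and let $\nu\in\cN$ be homogeneous. Given the BCRT, let $(x_i,K_i)_i$ be a Poisson point process on $\T\times\cK$ with intensity $\mm\otimes\nu$. Graft each $K_i$ onto $(\T,a\dd)$ by identifying its root with $x_i$, and equip the resulting space with the measure $\mm$. We write $\MM_{a,\nu}$ for its law.
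\end{defn}

For each $\epsilon>0$, only finitely many of the \emph{decorations} $K_i$ have diameter greater than $\epsilon$, so the space is compact. When $a=0$ the tree collapses to a point, which carries all the mass. Note that $\MM_{1,0}=\MM$. The example in \cite{AG} is the case where $a=1$ and the decorations are segments rooted at one end.

\subsection{The fixed points and their domains of attraction}
\noindent Our first main result says that this construction produces every fixed point.

\begin{thm}\label{th:fix}
A law $M\in\mathcal M$ satisfies $\fix M=M$ if and only if $M=\MM_{a,\nu}$ for some $a\ge0$ and some homogeneous $\nu\in\cN$. The pair $(a,\nu)$ is unique, and under $\MM_{a,\nu}$ we have
\[
x^2\,\PP(\diam X>x)\to\nu(\|K\|>1)\qquad\text{as }x\to\infty.
\]
The law $\MM_{a,\nu}$ is carried by $\R$-trees if and only if $\nu$ is.
\end{thm}

If $\nu\ne0$ is carried by trees, then removing a suitable point leaves a massless component, which the definition of a continuum tree forbids. So Theorem~\ref{th:fix} contains the uniqueness theorem of \cite{AG}.

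To state our second result, fix an arbitrary $M\in\mathcal M$. Let $(X,d,\mu)\sim M$ and, given $X$, let $V_1,V_2$ be independent with law $\mu$. Set
\[
X^\bullet=(X,d,V_1)\in\cK,\qquad H=\diam X,\qquad \ell=\E[d(V_1,V_2)]\in[0,\infty].
\]
The tail of $M$ is described by the measures $\lambda_s\in\cN$, $s\in\R$, and the function $g$ given by
\[
\lambda_s(f)=e^{2s}\,\E[f(e^{-s}X^\bullet)],\qquad g(s)=\lambda_s(\|K\|>1)=e^{2s}\,\PP(H>e^s).
\]
Let $(S_n)_{n\ge0}$ be a random walk started from $0$ whose steps are exponential with mean $1/3$, and put
\[
\nu_n(f)=\E[\lambda_{S_n}(f)].
\]

\begin{thm}\label{th:cvg}
For any $M\in\mathcal M$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\fix^nM$ converges weakly for the GHP topology;
\item[(ii)] $\nu_n$ converges to some $\nu\in\cN$;
\item[(iii)] there exists $\nu\in\cN$ such that, for every $b>0$,
\[
\frac1{b\sqrt t}\int_t^{t+b\sqrt t}\lambda_s\,ds\longrightarrow\nu\qquad\text{as }t\to\infty .
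\]
\end{enumerate}
When these hold, the limits in \textup{(ii)} and \textup{(iii)} are equal and homogeneous, $\ell$ is finite, and $\fix^nM\to\MM_{a,\nu}$ with $a=\ell\sqrt{2/\pi}$.

More generally, $(\fix^nM)$ is tight if and only if $(\nu_n)$ is relatively compact. In that case its limit points are exactly the fixed points $\MM_{a,\nu}$, where $a=\ell\sqrt{2/\pi}<\infty$ and $\nu$ is a limit point of $(\nu_n)$.
\end{thm}

For the BCRT itself, we obtain a necessary and sufficient condition in answer to the question in \cite[Section 4.2]{AG}.

\begin{cor}\label{cor:crt}
We have $\fix^nM\to\MM$ for the GHP topology if and only if $\ell=\sqrt{\pi/2}$ and
\begin{equation}\label{eq:crit}
\lim_{t\to\infty}\frac1{\sqrt t}\int_t^{t+\sqrt t}g(s)\,ds=0 .
\end{equation}
\end{cor}

Theorem~\ref{th:fix} is proved in Section 2, and Theorem~\ref{th:cvg} and its corollary in Section 3.

\section{Classification of the fixed points: proof of Theorem~\ref{th:fix}}

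\noindent Throughout this section $M\in\mathcal M$ is arbitrary. A space with law $\fix^nM$ is made of $3^n$ rescaled copies of $X$. We will show that the few copies which remain macroscopic become Poisson decorations, while all the others together form a multiple of the BCRT. The relevant hypothesis is
\begin{equation}\label{eq:W}
\sup_{t\ge1}\frac1{\sqrt t}\int_t^{t+\sqrt t}g(s)\,ds<\infty, \tag{W}
\end{equation}
which will turn out to hold whenever $(\fix^nM)$ is tight. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{A coupling}\label{sub:coupling}
\noindent We use the coupling of \cite[Section 2.2]{AG}, with some extra notation. For words $u,v$ on $\{1,2,3\}$, write $|v|$ for the length of $v$, write $v|_j$ for its prefix of length $j$, and write $u\succeq v$ if $v$ is a prefix of $u$. Take i.i.d.\ $\mathrm{Dir}(1/2,1/2,1/2)$ vectors $\Delta^{(w)}$ indexed by words. Define the \emph{masses} by $\Delta_\emptyset=1$ and $\Delta_{wi}=\Delta_w\Delta^{(w)}_i$, and put $s_v=-\frac12\log\Delta_v$. Let $\cF_j$ be generated by the masses $\Delta_v$ with $|v|\le j$. Since $\Delta_1$ has density $\frac12x^{-1/2}$ on $(0,1)$, induction on $n$ gives, for $F\ge0$ and $\theta>0$,
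\begin{gather}
\E\sum_{|u|=n}\Delta_uF(s_{u|_1},\dots,s_{u|_n})=\E F(S_1,\dots,S_n),\label{eq:mto}\\
\E\sum_{|u|=n}\Delta_u^\theta=\Big(\frac3{2\theta+1}\Big)^n.\label{eq:mass}
\end{gather}

Fix $n$ and take independent spaces $(X_u,d_u,\mu_u)$, $|u|=n$, with law $M$, independent of the masses. The \emph{piece} $u$ is $(X_u,\sqrt{\Delta_u}\,d_u,\Delta_u\mu_u)$. For $|v|\le n$, the \emph{block} $v$ is the union of the pieces $u\succeq v$, and its \emph{level} is $|v|$. A \emph{uniform mark} of block $v$ consists of a label $u\succeq v$ of length $n$, chosen with probability $\Delta_u/\Delta_v$, and a position in the piece $u$, chosen according to $\mu_u$.

For each $v$ with $|v|\le n$, sample independently a uniform mark $\xi_v$ of block $v$; we say that this mark has level $|v|$. For each $w$ with $|w|<n$, glue $\xi_{w1}$, $\xi_{w2}$ and $\xi_{w3}$ together. The resulting space $(X^{(n)},d,\mu)$ has law $\fix^nM$. We regard it as the disjoint union of the pieces, equipped with a pseudo-metric, so that each point belongs to exactly one piece. The mark $\rho=\xi_\emptyset$ is not used for gluing and will serve as a root.

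Let $\cG$ be generated by the masses and the labels of all the marks. Given $\cG$, the $X_u$ are still i.i.d., and the positions of the marks in piece $u$ are independent picks from $\mu_u$. For $k\le n$, let $\cG_k$ be generated by $\cF_k$ and the first $k$ letters of the labels of the marks of level at most $k$. Given $\cG_k$, the blocks of level $k$ are independent rescaled copies of $X^{(n-k)}$, and the marks of level at most $k$ which lie in a given block are independent uniform marks of it.

We also build a second space $(\T^{(n)},\dd,\mm)$ from the same masses and labels, using independent BCRTs as inputs and independent positions for the marks. It is a BCRT, and it is conditionally independent of $X^{(n)}$ and its marks given $\cG$. Corresponding marks in the two spaces are given the same name.

Consider the graph whose vertices are the pieces and the words $w$ with $|w|<n$, in which each mark $\xi_{wi}$ is an edge joining $w$ to the piece containing that mark. By induction this graph is a tree, in which each block spans a subtree. The \emph{chain} from a point $x$ to a point $y$ is the sequence of pieces on the path from the piece of $x$ to the piece of $y$, both included. The distance $d(x,y)$ is the sum, over the pieces of the chain, of the distances between the points of entry and exit.

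Let $\rho_v$ be the mark at which chains from $\rho$ enter block $v$. Explicitly, $\rho_\emptyset=\rho$, and $\rho_{wi}$ is $\rho_w$ if that mark lies in block $wi$, and is $\xi_{wi}$ otherwise. So $\rho_v$ is a mark of level at most $|v|$, selected in a $\cG_{|v|}$-measurable way. For $|u|=n$, let $K_u\in\cK$ be the piece $u$ rooted at $\rho_u$. Given $\cG$, the $K_u$ are independent and $K_u$ is distributed as $e^{-s_u}X^\bullet$. Hence, for $f\ge0$ with $f(o)=0$,
\begin{equation}\label{eq:intensity}
\E[f(K_u)\mid\cG]=\Delta_u\lambda_{s_u}(f),\qquad\E\sum_{|u|=n}f(K_u)=\nu_n(f).
\end{equation}

Finally, a \emph{uniform pair} in block $v$ is a pair of independent uniform marks of that block, sampled independently of the marks of level greater than $|v|$. Given $\cG_{|v|}$, any two distinct marks of level at most $|v|$ in block $v$ form such a pair. The chain $\cC$ of a uniform pair depends only on the labels, and it enters and leaves each of its pieces at two distinct marks. The distance between the members of the pair is therefore
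\begin{equation}\label{eq:dist}
\sum_{u\in\cC}\sqrt{\Delta_u}\,D_u,
\end{equation}
where, given the masses and labels, the $(X_u,D_u)$, $u\in\cC$, are independent copies of $(X,d(V_1,V_2))$. The chain visits block $vi$ if and only if at least one member of the pair lies there, and it then enters and leaves block $vi$ at a uniform pair. So, with $q(x)=2x-x^2$, for $u\succeq v$ we have
\begin{equation}\label{eq:chain}
\PP(u\in\cC\mid\cF_n)=\prod_{i=|v|+1}^nq\big(\Delta_{u|_i}/\Delta_{u|_{i-1}}\big).
\end{equation}
We record that $3\E[\Delta_1q(\Delta_1)]=27/35$ and $3\E[\Delta_1^{3/4}q(\Delta_1)]=34/39$. In particular,
\begin{equation}\label{eq:34}
\E\Big[\sum_{u\in\cC}\Delta_u^{3/4}\Bigm|\cG_{|v|}\Big]\le(34/39)^{n-|v|}.
\end{equation}

\subsection{Counting the large pieces}
\noindent Let $p_n$ be the density of $S_n$, which is a Gamma density, and let $\varphi(y)=\frac3{\sqrt{2\pi}}e^{-9y^2/2}$. Stirling's formula gives
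\begin{equation}\label{eq:llt}
\sqrt n\,p_n(n/3+y\sqrt n)\to\varphi(y)\quad\text{uniformly on compact sets,}
\end{equation}
and $\sup p_n\le Cn^{-1/2}$. For $\theta=\pm n^{-1/2}$, the function $e^{\theta s}p_n(s)$ is $(1-\theta/3)^{-n}\le Ce^{n\theta/3}$ times a Gamma density with shape $n$ and rate $3-\theta$. It follows that
\begin{equation}\label{eq:upper}
p_n(s)\le Cn^{-1/2}e^{-|s-n/3|/\sqrt n}\qquad(n\ge1,\ s\in\R).
\end{equation}
By \eqref{eq:llt}, there is an absolute constant $c>0$ such that, for each fixed $x$ and all sufficiently large $t$,
\begin{equation}\label{eq:lower}
p_{\lfloor3t\rfloor}(s-x)\ge c/\sqrt t\qquad\text{for all }s\in[t,t+\sqrt t].
\end{equation}

For a measurable function $h$ with $0\le h(s)\le Ce^{2s}$, set
\[
Q_jh(x)=\E h(x+S_j),\qquad Z_n^v(h)=\sum_{|u|=n,\ u\succeq v}\Delta_uh(s_u),\qquad Z_n=Z_n^\emptyset .
\]
By \eqref{eq:mto}, for $|v|\le j\le n$,
\begin{equation}\label{eq:cond}
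\E[Z_n^v(h)\mid\cF_j]=\sum_{|w|=j,\ w\succeq v}\Delta_w\,Q_{n-j}h(s_w).
\end{equation}
The increment of this martingale at time $k$ is a sum of conditionally independent centred terms, one for each word of length $k-1$. Bounding the variance of each term by means of $(x_1+x_2+x_3)^2\le3(x_1^2+x_2^2+x_3^2)$, we obtain
\begin{equation}\label{eq:var}
\E\Big[\big(Z_n^v(h)-\E[Z_n^v(h)\mid\cF_j]\big)^2\Big]\le3\sum_{k=j+1}^n\E\sum_{|w|=k}\big(\Delta_wQ_{n-k}h(s_w)\big)^2 .
\end{equation}

We call a measurable function $h\ge0$ \emph{dominated} if $h\le Cg(\cdot+x)$ for some $C$ and some $x\in\R$. Since $\lambda_s(\|K\|>\epsilon)=\epsilon^{-2}g(s+\log\epsilon)$, the function $s\mapsto\lambda_s(f)$ is dominated whenever $f\ge0$ is bounded and vanishes near $o$. We write $h_n(y)=h(n/3+y\sqrt n)$.

\begin{lem}\label{lem:W}
Assume \eqref{eq:W}, and let $h$ be dominated.
\begin{enumerate}
\item[(a)] $\E[H^{3/2}]<\infty$. In particular, $\ell<\infty$.
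\item[(b)] $Q_jg(x)\le C(1+x_+)$ for all $j\ge0$ and $x\in\R$.
\item[(c)] $\int_i^{i+1}h_n(y)\,dy\le C(1+|i|)$ for all $n\ge1$ and $i\in\mathbb Z$. If $x\in\R$ is fixed and $n'=n'(n)$ are integers with $(n'-n)/(3\sqrt n)\to z\in\R$, then
\[
Q_{n'}h(x)-\int h_n(y)\varphi(y-z)\,dy\to0 .
\]
In particular, $Q_{n-j}h(x)-\E h(S_n)\to0$ for fixed $j$ and $x$.
\item[(d)] $\sup_n\E[Z_n(h)^2]<\infty$ and, for each word $v$, we have $Z_n^v(h)-\Delta_v\E h(S_n)\to0$ in probability.
\end{enumerate}
\end{lem}

\begin{proof}
We have $g(s)\le e^{2s}$, and $g(s)\le e^2\int_{s-1}^sg$ because $e^{-2s}g(s)$ is non-increasing. Thus \eqref{eq:W} gives $g(s)\le C(1+\sqrt{s_+})$. This proves (a) and the case $j=0$ of (b). Covering $[x\vee1,y]$ by consecutive intervals of the form $[t,t+\sqrt t]$, we also get
\begin{equation}\label{eq:interval}
\int_x^yg(s)\,ds\le C\big(1+y-x+\sqrt{y_+}\big)\qquad(x\le y).
\end{equation}
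For $j\ge1$, the integral of $g$ over $x+j/3+[i\sqrt j,(i+1)\sqrt j]$ is therefore at most $C\sqrt j\,(1+x_++|i|)$. Together with \eqref{eq:upper}, this proves (b). It also proves the first claim of (c). Next,
\[
Q_{n'}h(x)=\int h_n(y)\,\sqrt n\,p_{n'}(n/3+y\sqrt n-x)\,dy .
\]
By \eqref{eq:llt} and \eqref{eq:upper}, the kernel converges locally uniformly to $\varphi(y-z)$, and it is at most $Ce^{-|y|/2}$ for large $n$. The rest of (c) follows.

By (b), $(\Delta_wQ_{n-k}h(s_w))^2\le C\Delta_w^2(1+s_w)^2\le C\Delta_w^{3/2}$. So, by \eqref{eq:mass}, the right-hand side of \eqref{eq:var} is at most $C(3/4)^j$, uniformly in $n$. Taking $j=0$ and using (b) for the mean gives the first claim of (d). For fixed $j$, \eqref{eq:cond} and (c) show that $\E[Z_n^v(h)\mid\cF_j]-\Delta_v\E h(S_n)\to0$ almost surely. Letting $j\to\infty$ gives the second claim.
\end{proof}

\begin{prop}\label{prop:tight}
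If $(\fix^nM)$ is tight, then \eqref{eq:W} holds and $(\nu_n)$ is relatively compact.
\end{prop}

\begin{proof}
Suppose that \eqref{eq:W} fails. As $g$ is locally bounded, $t^{-1/2}\int_t^{t+\sqrt t}g\to\infty$ along some sequence $t\to\infty$. Fix $x>0$. For $t$ in this sequence, let $n=\lfloor3t\rfloor$ and
\[
h(s)=e^{-2x}g(s+x)\I{t\le s+x\le t+\sqrt t},\qquad Z=Z_n(h).
\]
By \eqref{eq:intensity}, $\Delta_uh(s_u)\le\PP(\|K_u\|>e^x\mid\cG)\le1$. By \eqref{eq:lower}, $\E Z\ge c\,t^{-1/2}\int h$ for large $t$, and this tends to infinity. We apply \eqref{eq:var} with $j=0$. The term $k=n$ is at most $3\E Z$. For $k<n$ we use $Q_{n-k}h\le C(n-k)^{-1/2}\int h$ and \eqref{eq:mass}. For large $t$ this gives
\[
\Var Z\le3\E Z+C\Big(\int h\Big)^2\sum_{k=1}^{n-1}\frac{(3/5)^k}{n-k}\le C'(\E Z)^2,
\]
where $C'$ is an absolute constant. By the Paley--Zygmund inequality, $\PP(Z\ge\E Z/2)\ge c'$ for an absolute constant $c'>0$. The pieces are conditionally independent and embed isometrically in $X^{(n)}$, so
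\[
\PP(\diam X^{(n)}>e^x)\ge\E[1-e^{-Z}]\ge c'(1-e^{-\E Z/2})\to c'.
\]
Since $x$ was arbitrary, this contradicts tightness. Hence \eqref{eq:W} holds.

Now fix $\epsilon>0$, let $N$ be the number of pieces with $\|K_u\|>\epsilon$, and let $h(s)=\lambda_s(\|K\|>\epsilon)$. By \eqref{eq:intensity} and Lemma~\ref{lem:W}(d),
\[
\E[N^2]\le\E[Z_n(h)+Z_n(h)^2]\le C_\epsilon .
\]
In particular, $\nu_n(\|K\|>\epsilon)=\E N$ is bounded. Given $\eta>0$, choose a compact $A\subset\mathcal S$ with $\PP(X^{(n)}\notin A)\le\eta$ for all $n$. The pointed compact spaces which embed isometrically in a member of $A$ have uniformly bounded diameters and packing numbers. By Gromov's criterion \cite[Theorem 7.4.15]{BBI}, they lie in a compact set $A'\subset\cK$. Therefore
\[
\nu_n(\|K\|>\epsilon,\ K\notin A')\le\E\big[N\I{X^{(n)}\notin A}\big]\le\sqrt{C_\epsilon\eta},
\]
and $(\nu_n)$ is relatively compact.
\end{proof}

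\subsection{Distances}
\noindent In this subsection we assume \eqref{eq:W} and put $a=\ell\sqrt{2/\pi}$. Fix $\delta\in(0,1]$, and call the piece $u$ \emph{large} if $\|K_u\|>\delta$. We first look at distances between typical points.

\begin{lem}\label{lem:typical}
Fix $k\ge0$ and let $n\to\infty$.
\begin{enumerate}
\item[(a)] For a uniform pair in a block of level $k$, the probability that its chain contains a large piece tends to $0$.
\item[(b)] For $|v|=|w|=k$, we have $d(\rho_v,\rho_w)-a\dd(\rho_v,\rho_w)\to0$ in probability.
\end{enumerate}
\end{lem}

\begin{proof}
By Markov's inequality and \eqref{eq:34}, the expected number of large pieces in the chain is at most $\delta^{-3/2}\E[H^{3/2}](34/39)^{n-k}$. This proves (a).

The inequality of von Bahr and Esseen \cite{vBE} states that $\E|\sum Y_i|^{3/2}\le2\sum\E|Y_i|^{3/2}$ for independent centred variables. We apply it to \eqref{eq:dist}, conditionally on the masses and labels. With $L=\sum_{u\in\cC}\sqrt{\Delta_u}$, it gives
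\[
\E\Big|\sum_{u\in\cC}\sqrt{\Delta_u}\,D_u-\ell L\Big|^{3/2}\le C(34/39)^{n-k}.
\]
The same bound holds in $\T^{(n)}$, with the same $L$ and with $\sqrt{\pi/2}$ in place of $\ell$. Hence $d-a\dd$, evaluated at a uniform pair, tends to $0$ in probability. Now split the chain from $\rho_v$ to $\rho_w$ according to the blocks of level $k$ that it visits. Each block contributes either $0$ or the distance between two distinct marks of level at most $k$. The list of these pairs is $\cG_k$-measurable and is the same in both spaces. This proves (b).
\end{proof}

We also need a bound which is uniform over all points. Let $\tilde d$ be the pseudo-metric on $X^{(n)}$ obtained by setting all distances within large pieces equal to zero, and define
\[
\omega_k=\max_{|v|=k}\ \sup_{x\text{ in block }v}\tilde d(\rho_v,x).
\]

\begin{prop}\label{prop:small}
There is a constant $C$, depending only on $M$, such that
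\[
\E[\omega_k]\le C\big((3/4)^{k/3}+\delta^{1/3}\big)\qquad\text{for all }k\le n\text{ and }\delta\in(0,1].
\]
\end{prop}

\begin{proof}
Put $R_v=\tilde d(\rho_v,\xi_v)$. Suppose that $\rho_w$ lies in block $wi$, so that $\rho_{wi}=\rho_w$. For $i'\ne i$ and $x$ in block $wi'$, we have $\tilde d(\rho_w,x)=R_{wi}+\tilde d(\rho_{wi'},x)$. Hence $\omega_{j-1}\le\max_{|v|=j}R_v+\omega_j$. Since $\omega_n\le\delta$, it follows that
\begin{equation}\label{eq:chaining}
\E[\omega_k]\le\delta+\sum_{j=k+1}^n\Big(\sum_{|v|=j}\E[R_v^3]\Big)^{1/3}.
\end{equation}

Let $|v|=j$. Given $\cG_j$, either $\rho_v$ and $\xi_v$ are the same mark, in which case $R_v=0$, or they form a uniform pair. So we may bound $\E[R_v^3]$ by the third moment of $\sum_{u\in\cC_v}Y_u$, where $\cC_v$ is the chain of a uniform pair in block $v$ and $Y_u=\sqrt{\Delta_u}\,D_u\I{\|K_u\|\le\delta}$. Given the masses and labels, the $Y_u$ are independent, and $Y_u$ has mean at most $\ell\sqrt{\Delta_u}$. As $Y_u\le\|K_u\|\I{\|K_u\|\le\delta}$, its third moment is at most
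\[
\int_0^\delta3r^2\,\PP(\|K_u\|>r\mid\cG)\,dr=\Delta_u\psi(s_u),\quad\text{where }\psi(s)=3\int_0^\delta g(s+\log r)\,dr .
\]
For independent non-negative variables, Rosenthal's inequality \cite{Rosenthal} states that $\E(\sum Y_i)^3\le C(\sum\E Y_i)^3+C\sum\E[Y_i^3]$. With $L_v=\sum_{u\in\cC_v}\sqrt{\Delta_u}$, we obtain
\begin{equation}\label{eq:ros}
\E[R_v^3]\le C\,\E[L_v^3]+C\,\E\sum_{u\in\cC_v}\Delta_u\psi(s_u).
\end{equation}

In $\T^{(n)}$, the distance between the members of the pair is $\sqrt{\Delta_v}$ times an independent Rayleigh variable. Its conditional mean given the masses and labels is $\sqrt{\pi/2}\,L_v$. By Jensen's inequality and \eqref{eq:mass},
\[
\sum_{|v|=j}\E[L_v^3]\le C\sum_{|v|=j}\E[\Delta_v^{3/2}]=C(3/4)^j .
\]
For the last term of \eqref{eq:ros}, write $\tau_i=S_i-S_{i-1}$. By \eqref{eq:chain} and \eqref{eq:mto},
\[
\sum_{|v|=j}\E\sum_{u\in\cC_v}\Delta_u\psi(s_u)=\E\Big[\psi(S_n)\prod_{i=j+1}^nq(e^{-2\tau_i})\Big].
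\]
Lemma~\ref{lem:W}(b) gives $\E\psi(x+S_j)\le C\delta(1+x)$ for $x\ge0$. We condition on $\tau_{j+1},\dots,\tau_n$ and use $q\le1$ and $\E q(e^{-2\tau_1})=27/35$. The last display is then at most
\[
C\delta\,\E\Big[\Big(1+\sum_{i=j+1}^n\tau_i\Big)\prod_{i=j+1}^nq(e^{-2\tau_i})\Big]\le C\delta\,(1+n-j)(27/35)^{n-j}.
\]
Substituting these two bounds in \eqref{eq:chaining} and summing over $j$ completes the proof.
\end{proof}

\subsection{Subsequential limits}
\noindent The next proposition is the main step in the proofs of both theorems.

\begin{prop}\label{prop:limit}
Assume \eqref{eq:W}, and suppose that $\nu_n\to\nu$ along a subsequence. Then $\nu$ is homogeneous and, along the same subsequence, $\fix^nM\to\MM_{a,\nu}$, where $a=\ell\sqrt{2/\pi}$.
\end{prop}

\begin{proof}
All limits in $n$ are taken along the subsequence. Let $f$ be a test function, $h(s)=\lambda_s(f)$ and $f_c(K)=f(cK)$. Then $\lambda_s(f_c)=c^2h(s-\log c)$, so Lemma~\ref{lem:W}(c) gives
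\[
\nu_n(f_c)=c^2Q_nh(-\log c)=c^2\nu_n(f)+o(1).
\]
Thus $\nu$ is homogeneous. In particular, $\nu(\|K\|=\delta)=0$ for every $\delta>0$.

Fix $k\ge1$ and $\delta\in(0,1]$. In the rest of the proof, $v$ and $w$ range over words of length $k$, and ``block'' means a block of level $k$. Let $\Pi_{n,v}$ be the point measure on $\cK$ whose atoms are the large pieces $K_u$ of block $v$. Define a space $Y_{n,k,\delta}$ as follows. Start from the finite set of words $v$, with pseudo-distances $d(\rho_v,\rho_w)$ and masses $\Delta_v$. At each $v$, graft the atoms of $\Pi_{n,v}$ by their roots, giving them no mass. We will find the limit of this space, and then show that it approximates $X^{(n)}$.

\smallskip
\noindent\emph{Step 1: the limit of $Y_{n,k,\delta}$.}
Let $f_v\ge0$ be bounded continuous functions on $\cK$, and put $F_v(K)=(1-e^{-f_v(K)})\I{\|K\|>\delta}$. By \eqref{eq:intensity},
\[
\E\Big[e^{-\sum_v\Pi_{n,v}(f_v)}\Bigm|\cG\Big]=\prod_v\ \prod_{|u|=n,\ u\succeq v}\big(1-\Delta_u\lambda_{s_u}(F_v)\big).
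\]
We have $\max_u\Delta_u\to0$ in probability by \eqref{eq:mass}. Since $\Delta_u\lambda_{s_u}(F_v)\le\PP(\|K_u\|>\delta\mid\cG)$, the largest of these numbers also tends to $0$ in probability. By Lemma~\ref{lem:W}(d), their sum over $u\succeq v$ converges in probability to $\Delta_v\nu(F_v)$. Hence
\begin{equation}\label{eq:laplace}
\E\Big[e^{-\sum_v\Pi_{n,v}(f_v)}\Bigm|\cG\Big]\longrightarrow e^{-\sum_v\Delta_v\nu(F_v)}\qquad\text{in }L^1 .
\end{equation}

Consider the array $\Gamma_n=((\Delta_v)_v,(\dd(\rho_v,\rho_w))_{v,w})$, computed in $\T^{(n)}$. Given $\cG_k$, the blocks of $\T^{(n)}$ are independent rescaled BCRTs with uniform marks, so $\Gamma_n$ has the same law as $\Gamma_k$. Moreover, $\Gamma_n$ is conditionally independent of $(\Pi_{n,v})_v$ given $\cG$. Convergence of Laplace functionals implies convergence in distribution of finite point processes \cite[Chapter 4]{Kallenberg}. So \eqref{eq:laplace} shows that $(\Gamma_n,(\Pi_{n,v})_v)$ converges in distribution to $(\Gamma_k,(\Pi_v)_v)$, where, given $\Gamma_k$, the $\Pi_v$ are independent Poisson processes with intensities $\Delta_v\I{\|K\|>\delta}\nu(dK)$.

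By Lemma~\ref{lem:typical}(b), we may replace $d(\rho_v,\rho_w)$ by $a\dd(\rho_v,\rho_w)$ in passing to the limit. The grafting construction is continuous in the distances, the masses and the finite point measures. Therefore $Y_{n,k,\delta}$ converges in distribution to the space $Y_{k,\delta}$ built in the same way from the masses $\Delta_v$, the distances $a\dd(\rho_v,\rho_w)$ in $\T^{(k)}$, and the $\Pi_v$.

\smallskip
\noindent\emph{Step 2: the limit of $Y_{k,\delta}$.}
Construct a space $Y$ with law $\MM_{a,\nu}$ by decorating the BCRT $\T^{(k)}$, and let $\T_v$ be the piece $v$ of $\T^{(k)}$. We may take $\Pi_v$ to consist of the decorations of diameter greater than $\delta$ which are grafted on $\T_v$. Map $\T_v$ and its other decorations to the point $v$, and map each atom of $\Pi_v$ to itself. Then \eqref{eq:ghp} gives
\[
\dGHP(Y,Y_{k,\delta})\le6\big(a\max_v\diam\T_v+\delta\big).
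\]
Since $\E\sum_v(\diam\T_v)^3=C(3/4)^k$, the law of $Y_{k,\delta}$ converges to $\MM_{a,\nu}$ as $k\to\infty$ and $\delta\to0$.

\smallskip
\noindent\emph{Step 3: comparison with $X^{(n)}$.}
Let $E$ be the event that
\begin{enumerate}
\item[(E1)] no chain between two distinct marks of level at most $k$ in the same block contains a large piece, and
\item[(E2)] no block contains two large pieces.
\end{enumerate}
By Lemma~\ref{lem:typical}(a), the probability of (E1) tends to $1$. A Poisson variable of mean $\theta$ is at least $2$ with probability at most $\theta^2$. So Step 1 and \eqref{eq:mass} give
\begin{equation}\label{eq:E}
\limsup_n\PP(E^c)\le\nu(\|K\|>\delta)^2\,(3/5)^k .
\end{equation}

For a large piece $u$, let $B_u$ be the set of points $x$ such that the chain from $\rho$ to $x$ contains $u$. Let $\beta$ be the $\mu$-mass of the union of the $B_u$. Then $\E\beta$ is the probability that the chain from $\rho$ to an independent uniform mark contains a large piece. By Lemma~\ref{lem:typical}(a) at level $0$, we have $\E\beta\to0$.

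We now work on $E$. If $u$ is a large piece of block $v$, then $B_u$ is contained in block $v$. Otherwise, some chain from $\rho$ would enter block $v$ at $\rho_v$, pass through $u$, and leave the block at another mark of level at most $k$, contrary to (E1). By (E2), the sets $B_u$ are therefore disjoint.

For $x\in B_u$, let $x^-=\rho_u$ and let $x^+$ be the point at which the chain from $\rho$ to $x$ leaves the piece $u$, with $x^+=x$ if $x$ lies in that piece. For $x$ outside all the $B_u$, let $x^-=x^+=x$. For every $x$ in block $v$, we then have
\begin{equation}\label{eq:pm}
d(\rho_v,x^-)+d(x^+,x)=\tilde d(\rho_v,x)\le\omega_k .
\end{equation}
Define $\phi:X^{(n)}\to Y_{n,k,\delta}$ by $\phi(x)=x^+\in K_u$ if $x\in B_u$, and by $\phi(x)=v$ for all other points $x$ of block $v$. This map is onto, and $\phi_*\mu$ is within $\beta$ of $\sum_v\Delta_v\delta_v$ in total variation.

If $x$ and $y$ lie in the same set $B_u$, then the distance between $\phi(x)$ and $\phi(y)$ is $d(x^+,y^+)$, which is within $2\omega_k$ of $d(x,y)$. Otherwise, let $v$ and $w$ be the blocks of $x$ and $y$. A chain can only leave $B_u$ through $\rho_u$, so
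\[
d(x,y)=d(x,x^+)+d(x^+,x^-)+d(x^-,y^-)+d(y^-,y^+)+d(y^+,y),
\]
whereas the distance between $\phi(x)$ and $\phi(y)$ is
\[
d(x^+,x^-)+d(\rho_v,\rho_w)+d(y^-,y^+).
\]
By \eqref{eq:pm}, these again differ by at most $2\omega_k$. Hence, on $E$,
\[
\dGHP(X^{(n)},Y_{n,k,\delta})\le3(2\omega_k+\beta).
\]
Combining this with \eqref{eq:E} and Proposition~\ref{prop:small}, we get, for every $\epsilon>0$,
\[
\lim_{\delta\to0}\ \limsup_{k\to\infty}\ \limsup_n\ \PP\big(\dGHP(X^{(n)},Y_{n,k,\delta})>\epsilon\big)=0 .
\]
Together with Steps 1 and 2, this gives $\fix^nM\to\MM_{a,\nu}$ by the usual approximation theorem for weak convergence \cite[Theorem 3.2]{Billingsley}.
\end{proof}

\subsection{The fixed points}
\noindent It remains to check that the laws $\MM_{a,\nu}$ are fixed and distinct.

\begin{prop}\label{prop:param}
Let $M=\MM_{a,\nu}$. Then $\fix M=M$, $\ell=a\sqrt{\pi/2}$, and $\lambda_s\to\nu$ as $s\to\infty$. In particular, $M$ determines $(a,\nu)$.
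\end{prop}

\begin{proof}
Apply $\fix$ to three independent decorated trees. The gluing points lie in the underlying trees $(\T_i,a\dd_i,\mm_i)$, which combine to form a BCRT with its metric multiplied by $a$. By homogeneity, the rescaled decorations of the $i$th tree have intensity $\Delta_i\mm_i\otimes\nu$. Given the trees, the masses and the gluing points, these three Poisson processes are independent, so their superposition has intensity $\mm\otimes\nu$. Thus $\fix M=M$. The value of $\ell$ is immediate.

Let $\gamma=\nu(\|K\|>1)$ and let $J$ be the decoration of largest diameter, with $J=o$ if $\nu=0$. For a test function $f$, as $x\to\infty$,
\[
x^2\,\E f(x^{-1}J)=\int f(K)\,e^{-\gamma x^{-2}\|K\|^{-2}}\,\nu(dK)\longrightarrow\nu(f).
\]
Let $\Xi$ be the sum of $a\diam\T$ and the second largest diameter of a decoration (zero if $\nu=0$). Then $\PP(\Xi>x)=O(x^{-4})$. Collapsing the complement of $J$ onto the root of $J$ changes distances by at most $2\Xi$. So $X^\bullet$ is within distance $C\Xi$ of $J$ in $\cK$, and $H\le\|J\|+2\Xi$.

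Suppose that $f$ is Lipschitz and vanishes on $\{\|K\|\le r\}$, and let $0<\epsilon<r/4$. On $\{\Xi\le\epsilon x\}$, the numbers $f(x^{-1}X^\bullet)$ and $f(x^{-1}J)$ differ by at most $C\epsilon$, and both vanish unless $\|J\|>rx/2$. Therefore
\[
x^2\,\E\big|f(x^{-1}X^\bullet)-f(x^{-1}J)\big|\le Cx^2\,\PP(\Xi>\epsilon x)+4C\epsilon\gamma r^{-2}.
\]
Letting $x\to\infty$ and then $\epsilon\to0$ shows that $\lambda_s\to\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fix}]
If $\fix M=M$, then the sequence $(\fix^nM)$ is constant, and hence tight. By Proposition~\ref{prop:tight}, \eqref{eq:W} holds and $(\nu_n)$ has a limit point $\nu$. Proposition~\ref{prop:limit} then gives $M=\MM_{a,\nu}$. The converse, the uniqueness of $(a,\nu)$ and the tail of the diameter follow from Proposition~\ref{prop:param}. Finally, grafting trees onto a tree gives a tree. Conversely, each decoration is a retract of the whole space, so it is a subtree whenever the whole space is a tree.
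\end{proof}

\section{Convergence to a fixed point: proof of Theorem~\ref{th:cvg}}

\noindent Most of the work has now been done. We still have to compare the averages in (ii) with those in (iii). The following is a version of a classical Tauberian equivalence between Borel-type means and moving averages (see Bingham \cite{Bingham}). We include the short proof.

\begin{prop}\label{prop:tauber}
Assume \eqref{eq:W}, let $h$ be dominated and let $\alpha\ge0$. Then $\E h(S_n)\to\alpha$ if and only if
\begin{equation}\label{eq:moving}
\frac1{b\sqrt t}\int_t^{t+b\sqrt t}h(s)\,ds\to\alpha\quad\text{as $t\to\infty$, for every $b>0$.}
\end{equation}
\end{prop}

\begin{proof}
We show that each statement is equivalent to the vague convergence of $h_n(y)\,dy$ to $\alpha\,dy$, that is, to
\begin{equation}\label{eq:vague}
\int_{y_1}^{y_2}h_n(y)\,dy\to\alpha(y_2-y_1)\qquad\text{for all }y_1<y_2 .
\end{equation}
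Since $h\ge0$, the limits in \eqref{eq:moving} and \eqref{eq:vague} are unaffected by perturbing $b$, $y_1$ or $y_2$ by $o(1)$. Under the substitution $s=n/3+y\sqrt n$, the interval $[y_1,y_2]$ becomes $[t,t+b_n\sqrt t]$, where $t=n/3+y_1\sqrt n$ and $b_n\to\sqrt3(y_2-y_1)$. In the other direction, with $n=\lfloor3t\rfloor$, the interval $[t,t+b\sqrt t]$ becomes $[o(1),b/\sqrt3+o(1)]$. Hence \eqref{eq:moving} and \eqref{eq:vague} are equivalent.

By Lemma~\ref{lem:W}(c) with $z=0$, \eqref{eq:vague} implies that $\E h(S_n)\to\alpha$. Conversely, suppose that $\E h(S_n)\to\alpha$. The measures $h_n(y)\,dy$ are uniformly locally bounded; let $\chi$ be a vague limit point. Lemma~\ref{lem:W}(c) with $n'=n+\lfloor3z\sqrt n\rfloor$ gives
\[
\int\varphi(y-z)\,\chi(dy)=\alpha\qquad\text{for every }z\in\R .
\]
As $\varphi(y-z)=\varphi(y)e^{9yz}e^{-9z^2/2}$, the finite measures $\varphi(y)\chi(dy)$ and $\alpha\varphi(y)\,dy$ have the same two-sided Laplace transform. So $\chi(dy)=\alpha\,dy$, which proves \eqref{eq:vague}.
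\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cvg}]
If $(\fix^nM)$ is tight, then $(\nu_n)$ is relatively compact by Proposition~\ref{prop:tight}. Conversely, suppose that $(\nu_n)$ is relatively compact. Then $\E g(S_n)=\nu_n(\|K\|>1)$ is bounded, so \eqref{eq:W} holds by \eqref{eq:lower}, and $\ell<\infty$ by Lemma~\ref{lem:W}(a). Every subsequence has a further subsequence along which $\nu_n$ converges to some $\nu$. Along it, $\fix^nM\to\MM_{a,\nu}$ by Proposition~\ref{prop:limit}. Hence $(\fix^nM)$ is tight, and its limit points are as stated. Since $\nu\mapsto\MM_{a,\nu}$ is injective, the sequence $(\fix^nM)$ has a single limit point if and only if $(\nu_n)$ does. So (i) and (ii) are equivalent.

We have just seen that (ii) implies \eqref{eq:W}. So does (iii), as we see by taking $b=1$ and a test function $f\ge\I{\|K\|>1}$. Under either hypothesis we may therefore apply Proposition~\ref{prop:tauber} to $h(s)=\lambda_s(f)$, for every test function $f$. This shows that (ii) and (iii) are equivalent, with the same limit.
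\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crt}]
By Theorems~\ref{th:fix} and~\ref{th:cvg}, $\fix^nM\to\MM_{1,0}$ if and only if $\ell=\sqrt{\pi/2}$ and (iii) holds with $\nu=0$. The latter condition clearly implies \eqref{eq:crit}. For the converse, recall that $\lambda_s(f)\le Cg(s+x)$ for some $C$ and $x$ depending on the test function $f$. For large $t$, the interval $[t+x,t+x+b\sqrt t]$ is covered by $\lceil b\rceil+1$ intervals $[t',t'+\sqrt{t'}]$ with $t'\sim t$. So \eqref{eq:crit} implies (iii) with $\nu=0$.
\end{proof}

\section{Concluding remarks}

\subsection{Related work}
\noindent The proof of uniqueness in \cite{AG} starts from the distance between two uniform points, which is a fixed point of a smoothing transform in the sense of Durrett and Liggett \cite{DL}. That distance accounts for our parameter $a$, but it cannot detect $\nu$. The same is true of the Gromov--Prokhorov topology, in which Iziquel \cite{Iziquel} treats a broad class of equations for tree-like spaces. That Poisson decorations give fixed points was already known from \cite{AG,BS}. The new content of Theorem~\ref{th:fix} is that there are no other fixed points.

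Several results in other settings have a similar form. When $a=0$, the law $\MM_{0,\nu}$ is a LePage series for the operation of gluing at the root, as in the theory of stable laws on cones of Davydov, Molchanov and Zuyev \cite{DMZ}. Janson and Marckert \cite{JM} showed that displacements with a critical tail add Poisson ``hairs'' to the limit of discrete snakes. Fixed points of branching operations on point processes on the line are identified with shifted decorated Poisson processes by Maillard and Mallein \cite{MM} and by Chen, Garban and Shekhar \cite{CGS}. Gaussian windows also appear in the domains of attraction found for branching Brownian motion by Chen, Chowdhury, Shekhar and Zhu \cite{CCSZ}.

It is natural to expect analogues of our theorems for the equations of \cite{BS,CRW}, with periodic modifications when the scaling factors are lattice. We have not proved such extensions.

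\subsection{Convergence}
\noindent Condition \eqref{eq:crit} holds if $\PP(H>x)=o(x^{-2})$, and in particular if $\E[H^2]<\infty$. Two families of examples show what else can happen.

First, let $M$ be the law of $(\T,\zeta\dd,\mm)$, where $\zeta>0$ is independent of $\T$ and has mean $1$. This is a law on continuum trees, and $\fix^nM\to\MM$ in the Gromov--Prokhorov sense by \cite{AG}. Suppose that $x^2\PP(\zeta>x)\to c\in(0,\infty)$, and let $\T^\bullet$ be the BCRT rooted at a uniform point. Conditioning on $\T^\bullet$ and using dominated convergence, we find that
\[
\lambda_s(f)\to\nu(f)=c\,\E\int_0^\infty f(r\T^\bullet)\,2r^{-3}\,dr .
\]
The GHP limit is then a BCRT decorated by massless Brownian trees. So the decorated fixed points arise even when one starts from continuum trees, and no moment condition of order less than $2$ guarantees convergence to the BCRT. If instead $\PP(\zeta>x)\sim cx^{-p}$ with $1<p<2$, then $g(s)\to\infty$ and $(\fix^nM)$ is not tight.

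Second, let $X$ be a segment of random length $H$, with normalised length measure. Fix $\theta\in(0,1/2]$, put $t_j=4^j$, and let
\[
\PP(H=e^{t_j})=t_j^\theta e^{-2t_j}\qquad(j\ge1),
\]
with $H=1$ otherwise. For $s\ge0$ we have $g(s)=\sum_{j:\,t_j>s}t_j^\theta e^{-2(t_j-s)}$, so $\int_t^{t+\sqrt t}g=O(t^\theta)$. If $\theta<1/2$, then \eqref{eq:crit} holds and the iterates converge to a multiple of the BCRT, although $\limsup_{x\to\infty}x^2\PP(H>x)=\infty$.

If $\theta=1/2$, then \eqref{eq:W} holds, and Lemma~\ref{lem:W}(b) gives $\nu_n(\|K\|>r)\le Cr^{-2}(1+\log r)$ for $r\ge1$. Pointed segments of length at most $r$ form a compact set, so $(\nu_n)$ is relatively compact. However, the averages in \eqref{eq:crit} tend to $0$ along $t=2t_j$ and stay away from $0$ along $t=t_j-1$, so (iii) fails. In this case the orbit $(\fix^nM)$ is tight and all its limit points are fixed points, but it does not converge.

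\end{document}
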